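\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the probability that a binomial subset is a cap set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be an odd prime, let $N=q^n$, and keep each point of $\FF_q^n$ independently with probability $c/\sqrt N$. We study the probability that the resulting set has no three-term arithmetic progression. This is the critical density, at which neither cumulant expansions nor hypergraph containers give the answer. We prove that the exponential rate of this probability is a piecewise analytic function of $c$ with infinitely many phase transitions. For $q=3$, the case of cap sets, we determine the probability up to a factor $1+o(1)$ for every $c$ outside a discrete set. The proofs combine Stein's method, Fourier analysis, and Ax's functional version of Schanuel's conjecture.
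\end{abstract}

\maketitle

\section{Introduction}

Take a hypergraph with vertex set $\Omega$, keep each vertex independently with probability $p$, and let $X$ count the edges inside the resulting set $\Omega_p$. How likely is it that $X=0$? Two instances of this question have guided much of the work on it.

\begin{example}\label{ex:tri}
If $\Omega$ is the edge set of $K_n$ and $X$ counts triangles, then $\Pr[X=0]$ is the probability that $G_{n,p}$ is triangle-free.
\end{example}

\begin{example}\label{ex:ap}
Fix an odd prime $q$, and let $\Omega=G=\FF_q^n$ and $N=q^n$. Let $X$ count \emph{progressions}, that is, sets $\{x,x+d,x+2d\}$ with $d\ne0$. When $q=3$, progression-free sets are called \emph{cap sets}.
\end{example}

\subsection{The critical window}

In both examples, the answer depends on how $\E X$ compares with $p|\Omega|$. When $\E X\ll p|\Omega|$, the inequalities of Harris and Janson give $\log\Pr[X=0]\sim-\E X$. If the ratio is polynomially small, the cumulant expansion of Mousset, Noever, Panagiotou, and Samotij~\cite{MNPS} gives the asymptotics of $\Pr[X=0]$ itself. When $\E X\gg p|\Omega|$, the asymptotics of the logarithm follow from the container method~\cite{BMS,ST}.

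Between these ranges lies the \emph{critical window}, which is $p=c/\sqrt n$ in Example~\ref{ex:tri} and $p=c/\sqrt N$ in Example~\ref{ex:ap}. Here Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS3} and, independently, Kwan and Pham~\cite{KP} recently expressed the leading term of $\log\Pr[X=0]$ by a variational problem, in great generality. A value of $c$ at which this term is not analytic is called a \emph{phase transition}. For triangles there is exactly one, at $c\approx4.341$~\cite{KP}.

This leaves two questions. What does the phase diagram look like for progressions? And can one find the asymptotics of the probability itself, as in~\cite{MNPS}, throughout the window? We address both in the setting of Example~\ref{ex:ap}, which we adopt from now on.

\subsection{Entropy, maximisers, rank}

Let $T=\{-1,2,1/2\}\subseteq\FF_q$, so that $|T|=1$ if $q=3$ and $|T|=3$ otherwise. The progressions containing two distinct points $x,y$ are the sets $\{x,y,x+\tau(y-x)\}$ with $\tau\in T$.

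Let $K$ be a finite vector space over $\FF_q$, and write $\av f$ for the mean of a function $f$ on $K$. For $f\colon K\to[0,\infty)$, put
\[
 B(f)(z)=\frac1{2|K|}\sum_{\tau\in T}\sum_{d\in K}f(z+d)f(z+\tau d),\qquad \Lambda(f)=\frac13\av{fB(f)}.
\]
Thus $\Lambda(f)$ is a weighted count of progressions, including trivial ones, and $B(f)$ is its gradient. Define
\[
 S(f)=\av{f-f\log f}-\Lambda(f),\qquad \Phi_c(f)=S(f)+\av f\log c,\qquad \psi(c)=\sup_{K,f}\Phi_c(f).
\]
Composing $f$ with a linear surjection does not change $\Phi_c(f)$.

\begin{definition}
A \emph{maximiser} is a function $f$, on any $K$, with $\Phi_c(f)=\psi(c)$. The \emph{rank} of $f$ is the least $r$ such that $f$ factors through a linear map $K\to\FF_q^r$. We call $c$ \emph{generic} if, for each $r$, there are finitely many maximisers on $\FF_q^r$, and those of rank $r$ are nondegenerate critical points of $\Phi_c$.
\end{definition}

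\subsection{Main results}

Let $\alpha_q(n)$ be the largest size of a progression-free subset of $\FF_q^n$. Products of progression-free sets are progression-free, so the exponent
\[
 \theta=\lim_{n\to\infty}\frac{\log_q\alpha_q(n)}n=\sup_n\frac{\log_q\alpha_q(n)}n
\]
exists. Ellenberg and Gijswijt~\cite{EG} proved that $\theta<1$.

\begin{theorem}\label{thm:cascade}
Let $q$ be an odd prime. For every $c>0$ and $p=c/\sqrt N$,
\begin{equation}\label{eq:rate}
 \log\Pr[X=0]=-\big(c-\psi(c)+o(1)\big)\sqrt N .
\end{equation}
The function $\psi$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Maximisers exist, and each has rank at most $81\max\{1,c\}^8$.
\item In each compact subinterval of $(0,\infty)$, all but finitely many $c$ are generic and are points of analyticity of $\psi$.
\item There are infinitely many phase transitions: $\psi$ is not analytic on any half-line $(c_0,\infty)$. The least rank of a maximiser tends to infinity with $c$.
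\item As $c\to\infty$, we have $\psi(c)=c^{2\theta-1+o(1)}$.
\end{enumerate}
\end{theorem}

By (iv), solving the variational problem for all $c$ would determine $\theta$, which is unknown even for cap sets. We prove (iii) without identifying the maximisers. The same is true of our second result, which removes the logarithm from~\eqref{eq:rate}.

\begin{theorem}\label{thm:exact}
Let $q=3$, let $c$ be generic, and let $r=r(c)$ be the largest rank of a maximiser. If $p=c/\sqrt N$, then
\[
 \Pr[X=0]=\big(1+o(1)\big)\,a(c)\,N^{r}\exp\big(-(c-\psi(c))\sqrt N\big),
\]
where
\[
 a(c)=\frac1{|\mathrm{GL}_r(\FF_3)|}\sum_f\frac{\exp\big(c\av f-c^2/2-\av{f^2B(f)}/2\big)}{\sqrt{\det(I+M_f)}}.
\]
The sum is over the maximisers of rank $r$ on $\FF_3^r$, and $M_f$ is the matrix with entries $M_f(u,v)=3^{-r}f(u)f(-u-v)$.
\end{theorem}

At the start of the window, the formula is completely explicit.

\begin{corollary}\label{cor:small}
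Let $q=3$ and $0<c<\sqrt2$, and define $x$ by $xe^{x^2/2}=c$. If $p=c/\sqrt N$, then the probability that $G_p$ is a cap set is asymptotically
\[
 \frac1{\sqrt{1+x^2}}\exp\Big(\Big(x+\frac{x^3}3-c\Big)\sqrt N+cx-\frac{c^2}2-\frac{x^4}4\Big).
\]
If $m\sim x\sqrt N$, then the number of cap sets of size $m$ is asymptotically
\[
 \frac{N^m}{m!}\exp\Big(-\frac{m^3}{6N}-\frac{m^4}{4N^2}\Big).
\]
\end{corollary}

Behind both theorems is a description of a typical progression-free set. We write $\hat f(\xi)$ for the mean of $f(x)e^{-2\pi i\,\xi\cdot x/q}$, and we put $\nu_A=\sqrt N\,1_A$ for $A\subseteq G$.

\begin{theorem}\label{thm:structure}
Let $q$ be an odd prime, $c>0$, and $p=c/\sqrt N$. Then~\eqref{eq:rate} holds. Moreover, let $A$ be $G_p$ conditioned on $X=0$, and fix $\eps>0$. With probability $1-o(1)$, there is a maximiser $f$ on $G$ such that $|\hat\nu_A(\xi)-\hat f(\xi)|\le\eps$ for all $\xi$.
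\end{theorem}

In words, the conditioned set selects boundedly many linear forms, and its density depends on their values alone. The factor $N^r$ in Theorem~\ref{thm:exact} counts the choices of these forms.

We deduce Theorem~\ref{thm:cascade} from Theorem~\ref{thm:structure} in Section~\ref{sec:var}, and prove Theorem~\ref{thm:structure} in Section~\ref{sec:prob}. The finer computations for Theorem~\ref{thm:exact} are in Section~\ref{sec:comp}.

\subsection{Related work and open problems}

Jenssen, Perkins, Potukuchi, and Simkin first obtained logarithmic asymptotics in part of the critical window, for triangles in~\cite{JPPS1} and for general hypergraphs in~\cite{JPPS2}. Formula~\eqref{eq:rate} is of the type established in~\cite{JPPS3,KP}, and we do not claim it as new. We give an independent proof because Theorem~\ref{thm:exact} needs the estimates obtained along the way. The new results are (i)--(iv) and Theorem~\ref{thm:exact}.

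For triangles, estimates up to a factor $1+o(1)$ were obtained below the window in~\cite{SW,MNPS}, and above it in~\cite{JPP}. An infinite sequence of phase transitions was found in a different, dense, model by Pr\"omel, Steger, and Taraz~\cite{PST}, who studied random partial orders.

Lemma~\ref{lem:conc} below follows Chatterjee's~\cite{Ch} way of deriving mean-field equations, and Lemma~\ref{lem:poisson} uses the Stein--Chen method~\cite{Chen}.

Several questions remain open. We do not know whether progressions in $\{1,\dots,n\}$ also have infinitely many phase transitions. Our argument depends on the finite-dimensionality in (i), which we do not expect over the integers. We have not located the transitions or shown that they are of first order. Finally, we prove Theorem~\ref{thm:exact} only for $q=3$, where two points lie in a single progression.

\section{Proof of Theorem~\ref{thm:cascade}}\label{sec:var}

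Formula~\eqref{eq:rate} is part of Theorem~\ref{thm:structure}. Here we prove (i)--(iv), without using that theorem.

The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the uniform probability measure. We use the Gowers norm $\|f\|_U=(\sum_\xi|\hat f(\xi)|^4)^{1/4}$. For real $f$, its fourth power is the mean of $f(z)f(z+a)f(z+b)f(z+a+b)$, and
\begin{equation}\label{eq:norms}
 |\hat f(\xi)|\le\|f\|_U\le\|f\|_2,\qquad \|f\|_U^4\le\|f\|_\infty\|f\|_1^3 .
\end{equation}
The \emph{cells} of a subspace $V$ of frequencies are the cosets of $V^\perp$. Averaging $f$ over each cell gives a function $f_V$, whose Fourier transform is $\hat f1_V$. We have $\|f_V\|_\infty\le|V|\|f\|_U$. If $g$ is constant on the cells of $V$, then $\|gf\|_U\le|V|\|g\|_\infty\|f\|_U$.

The mean of $f(z+d)f(z+\tau d)$ over $d$ has Fourier coefficient $\hat f(-\tau\xi)\hat f(\xi)$ at $(1-\tau)\xi$. Hence
\begin{equation}\label{eq:B}
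 B(f)_V=B(f_V),\qquad \|B(f)-B(f_V)\|_2\le\frac{|T|}2\|f-f_V\|_U^2 .
\end{equation}

\subsection{Bounded rank and growth}

\begin{lemma}\label{lem:rigid}
Let $C\ge1$ and $f,\gamma\colon K\to[0,C]$, where $\gamma$ is constant on the cells of $V$. Suppose that $W\supseteq V$ is a subspace with $|\hat f(\xi)|\le1/(9C^3)$ for all $\xi\notin W$. Then
\[
 \|f-f_W\|_U\le2\|f-\gamma e^{-B(f)}\|_U .
\]
There is always such a $W$ with $\dim W\le\dim V+81C^8$.
\end{lemma}

\begin{proof}
Let $u=\|f-f_W\|_U$ and $\eta=\|f-\gamma e^{-B(f)}\|_U$. By Parseval's identity, $u\le1/(3C)$. The function $\gamma e^{-B(f_W)}$ has no frequencies outside $W$. So~\eqref{eq:B} gives
\[
 u\le\|f-\gamma e^{-B(f_W)}\|_U\le\eta+C\|B(f)-B(f_W)\|_2\le\eta+\tfrac32Cu^2\le\eta+u/2 .
\]
For the last assertion, note that at most $81C^8$ Fourier coefficients exceed $1/(9C^3)$ in absolute value.
\end{proof}

\begin{proof}[Proof of (i)]
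On a fixed $K$, the function $\Phi_c$ attains its maximum. It does so at a strictly positive $f$, since $-x\log x$ has infinite slope at zero. Therefore
\begin{equation}\label{eq:EL}
 \log f=\log c-B(f),\qquad\text{and so}\qquad ce^{-3c^2/2}\le f\le c .
\end{equation}
By Lemma~\ref{lem:rigid} with $V=0$ and $\gamma=c$, the rank of $f$ is at most $81\max\{1,c\}^8$. This bound does not depend on $K$, so the supremum over $K$ is attained too.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $M=q^s$ be the largest power of $q$ not exceeding $c^2$, and let $E\subseteq\FF_q^s$ be a largest progression-free set. For $f=\sqrt M\,1_E$ we have $f\le c$ and $\Lambda(f)=|T|\av f/6$. Hence
\[
 \psi(c)\ge\av f-\Lambda(f)\ge\frac{|E|}{2\sqrt M}=c^{2\theta-1+o(1)}.
\]
The exponent $2\theta-1$ is positive. Indeed, as in Behrend's construction, the points of $\{0,\dots,(q-1)/2\}^s$ on any Euclidean sphere form a progression-free set, so $q^\theta\ge(q+1)/2>\sqrt q$.

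For the upper bound, let $c$ be large, let $f$ be a maximiser on $K$, and put $\rho=\av f$. By~\eqref{eq:EL} and Jensen's inequality, $\psi(c)=\rho+2\Lambda(f)$ and $3\Lambda(f)\le\rho\log(c/\rho)$. The lower bound forces $\rho\ge1$, so $3\Lambda(f)\le\rho\log c$.

Now take $M=q^s\in[c^2,qc^2)$ and a uniformly random affine map $L\colon\FF_q^s\to K$. Given $L$, keep each $x\in\FF_q^s$ independently with probability $f(Lx)/(\sqrt M\log c)$. On average we keep $\rho\sqrt M/\log c$ points and at most $\Lambda(f)\sqrt M/\log^3c$ progressions. Deleting a point from each progression gives $M^\theta\ge\rho\sqrt M/(2\log c)$. Since $\psi(c)\le\rho(1+\log c)$, the upper bound follows.
\end{proof}

\subsection{Functional transcendence}

It remains to show that different families of maximisers cannot fit together into one analytic function. We use the following theorem.

\begin{theorem}[Ax~\cite{Ax}]\label{thm:ax}
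Let $y_1,\dots,y_k$, with $k\ge1$, be holomorphic functions on a disc that are linearly independent over $\mathbb Q$ modulo constants. Then $\mathbb C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})$ has transcendence degree at least $k+1$ over $\mathbb C$.
\end{theorem}

\begin{lemma}\label{lem:ax}
Let $\ell,v_1,\dots,v_s$ be holomorphic on a disc, with $\ell$ non-constant, and put $f_i=e^{v_i}$. Suppose that $v_i=\ell-P_i(f_1,\dots,f_s)$ for homogeneous quadratic polynomials $P_i$.
\begin{enumerate}[label=(\alph*)]
\item If a polynomial vanishes identically at $(f_1,\dots,f_s)$, then so does each of its homogeneous parts.
\item The distinct functions among $f_1,\dots,f_s$ are linearly independent over $\mathbb C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo constants, the $v_i$ generate a free abelian group. It is nonzero because $\ell$ is not constant. Choose integer combinations $y_1,\dots,y_k$ of the $v_i$ that form a basis, and put $E_j=e^{y_j}$. Each $f_i$ is a constant multiple of a Laurent monomial in the $E_j$. Hence each $y_j$ lies in $\mathbb C(E_1,\dots,E_k,\ell)$. By Theorem~\ref{thm:ax}, the functions $E_1,\dots,E_k,\ell$ are algebraically independent.

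It follows that pairwise non-proportional monomials in the $f_i$ are linearly independent. Moreover, if the monomials $f^\alpha$ and $f^\beta$ are proportional, then $\sum_i(\alpha_i-\beta_i)v_i$ is constant. So $(|\alpha|-|\beta|)\ell\in\mathbb C(E_1,\dots,E_k)$, which forces the degrees $|\alpha|$ and $|\beta|$ to be equal. Grouping the terms of a polynomial into proportionality classes now proves (a).

Suppose that $f_i$ and $f_j$ are proportional. Then $v_i-v_j$ is a constant $b$, and $P_i(f)-P_j(f)+b=0$. By (a), $b=0$. Thus $f_i=f_j$, and (b) follows.
\end{proof}

We also need the following standard facts about bounded subanalytic sets; see~\cite{DM}. A bounded set is subanalytic if it has a first-order definition in terms of polynomials and restrictions of analytic functions to compact boxes. For such a set $\mathcal M\subseteq I\times\mathbb R^s$, the interval $I$ splits into finitely many points and open intervals $J$, over each of which $\mathcal M$ is a finite disjoint union of pieces. Each piece is the image of an analytic, subanalytic embedding of some $J\times(0,1)^d$ that preserves the first coordinate. Finally, on either side of a point $c_1$, a bounded subanalytic function of $c$ is locally a convergent power series in $|c-c_1|^{1/k}$ for some integer $k\ge1$.

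\begin{proof}[Proof of (ii)]
Fix a compact interval $I\subseteq(0,\infty)$, and let $R$ bound the ranks of all maximisers for $c\in I$. By~\eqref{eq:EL}, the set
\[
 \mathcal M=\{(c,f):c\in I\text{ and $f$ is a maximiser on }\FF_q^R\}
\]
is bounded and subanalytic. Take one of its pieces, and fix the coordinate in $(0,1)^d$. This gives an analytic \emph{branch} $(f_c)_{c\in J}$ of maximisers. By~\eqref{eq:EL}, Lemma~\ref{lem:ax} applies to the functions $c\mapsto f_c(x)$, with $\ell=\log c$.

The Hessian of $\Phi_c$ at $f$ is invertible if and only if $\det(I+\operatorname{diag}(f)B'(f))\ne0$, where $B'$ is the Jacobian matrix of $B$. This determinant is a polynomial in $f$ with constant term $1$. By Lemma~\ref{lem:ax}(a), it does not vanish identically on the branch. Being analytic and subanalytic, it has finitely many zeros there. Nondegenerate critical points are isolated, so $d=0$.

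Thus, over each $J$, the set $\mathcal M$ consists of finitely many branches, and $\psi(c)=\Phi_c(f_c)$ is analytic. Outside finitely many $c$, all the Hessians are negative definite. They remain so on the subspace of functions factoring through any given quotient, so these $c$ are generic.
\end{proof}

\begin{proof}[Proof of (iii)]
Given a branch $(f_c)$, declare $x$ and $x'$ equivalent if $f_c(x)=f_c(x')$ for all $c\in J$. The \emph{grain} of the branch is the least density of an equivalence class. Since $f_c$ is a critical point of $\Phi_c$,
\begin{equation}\label{eq:mean}
 \av{f_c}=c\,\psi'(c).
\end{equation}

Suppose that $\psi$ is analytic at $c_1$. Let $(f_c)$ and $(g_c)$ be branches defined immediately to the left and to the right of $c_1$. We claim that they have the same grain.

For a suitable $k$, both $f_{c_1-s^k}$ and $g_{c_1+s^k}$ are convergent power series in $s$. In the first series, replace $s$ by $e^{\pi i/k}s$. We obtain two families of holomorphic functions of $s$ near $0$. By analytic continuation, both satisfy the equations in~\eqref{eq:EL} and~\eqref{eq:mean} with $c=c_1+s^k$. In particular, they have the same mean. Lemma~\ref{lem:ax}(b), applied to the two families together, shows that each function occurs with the same density in both. This proves the claim.

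Now suppose that $\psi$ is analytic on $(c_0,\infty)$. By the claim and the proof of (ii), all branches over this half-line have the same grain $\delta>0$. So, for arbitrarily large $c$, some maximiser $f$ takes its largest value $b$ on a set $E$ of density at least $\delta$.

Meshulam's theorem~\cite{Me}, together with Varnavides's averaging argument~\cite{Va}, gives $\Lambda(1_E)\ge\kappa$ for some $\kappa=\kappa(q,\delta)>0$. Hence
\[
 \psi(c)\le1+b\log c-\kappa b^3=O(\log^{3/2}c).
\]
This contradicts (iv), since $\theta>1/2$. The level sets of a function of rank $r$ have density at least $q^{-r}$, so the same estimate shows that the least rank of a maximiser tends to infinity.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:prob}

For $A\subseteq G$, let $Y_z(A)$ be the number of pairs in $A\setminus\{z\}$ that form a progression with $z$. If $A$ is progression-free, its \emph{free set} is
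\[
 F(A)=\{z\notin A:Y_z(A)=0\}.
\]
It omits at most $2|A|^2$ points of $G$.

An \emph{ensemble} $(V,m)$ consists of a subspace $V$ of frequencies and a non-negative integer $m_y$ for each cell $y$ of $V$. We identify the set of cells with $G/V^\perp$, and write $N_0=N/|V|$ and $|m|=\sum_ym_y$. Let $\cA(m)$ be the family of progression-free sets with exactly $m_y$ points in each cell $y$, and let $Z(m)=|\cA(m)|$. All these sets have the same \emph{profile} $f_m=(\nu_A)_V$, given by $f_m(y)=\sqrt N\,m_y/N_0$.

Let $\varphi_y(A)$ be the density of $F(A)$ in the cell $y$. For uniformly random $A\in\cA(m)$, double counting gives
\begin{equation}\label{eq:ratio}
 \frac{Z(m+1_y)}{Z(m)}=\frac{N_0}{m_y+1}\E\varphi_y(A).
\end{equation}
We shall compare $Z(m)$ with
\begin{equation}\label{eq:Zstar}
 Z^*(m)=e^{-\sqrt N\Lambda(f_m)}\prod_y\frac{N_0^{m_y}}{m_y!}=N^{|m|/2+O(1)}e^{\sqrt NS(f_m)},
\end{equation}
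where the second equality holds when $\dim V$ and $|m|/\sqrt N$ are bounded.

\begin{definition}
An ensemble is \emph{$(r,C,\kappa)$-roomy} if $\dim V\le r$, $|m|\le C\sqrt N$, $Z(m)>0$, and a uniformly random $A\in\cA(m)$ satisfies
\[
 \Pr\big[\min_y\varphi_y(A)<2\kappa\big]\le e^{-\kappa\sqrt N}.
\]
\end{definition}

\begin{definition}
A progression-free set $A$ is \emph{$(W,\eps)$-regular} if the following hold, with $g=(\nu_A)_W$.
\begin{enumerate}[label=(R\arabic*)]
\item $|\hat\nu_A(\xi)|\le\eps$ for all $\xi\notin W$.
\item For all $s\in[0,1]$ and all cells $y$ of $W$, the mean of $s^{Y_z(A)}$ over $z\in y$ is within $\eps$ of $e^{-(1-s)B(g)(y)}$. Here $0^0=1$.
\item At most $\eps N$ triples of points of $A$ lie on an affine line.
\end{enumerate}
\end{definition}

The theorem rests on three lemmas. The first says that most sets are regular, the second counts regular sets, and the third supplies a matching lower bound.

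\begin{lemma}\label{lem:regular}
Given $r,C,\kappa$, there is $R$ such that the following holds for each fixed $\eps>0$. In an $(r,C,\kappa)$-roomy ensemble, with probability $1-O(1/N)$, the set $A$ is $(W,\eps)$-regular for some $W\supseteq V$ of dimension at most $R$.
\end{lemma}

\begin{lemma}\label{lem:count}
Given $R,C$ and $\delta>0$, the following holds for all sufficiently small $\eps$ and large $n$. If $(W,m)$ is an ensemble with $\dim W\le R$ and $|m|\le C\sqrt N$, then at most $Z^*(m)e^{\delta\sqrt N}$ members of $\cA(m)$ are $(W,\eps)$-regular.
\end{lemma}

\begin{lemma}\label{lem:path}
Let $f$ be a maximiser on $\FF_q^r$, and let $(V,m)$ be ensembles with $\dim V=r$ and $f_m\to f$ as $n\to\infty$. Choose $0=m^0,m^1,\dots,m^M=m$, each obtained from the previous one by adding $1$ to a coordinate, so that $m^i=(i/M)m+O(1)$. Then $Z(m)=Z^*(m)e^{o(\sqrt N)}$. Moreover, all the ensembles $(V,m^i)$ are roomy with the same constants, and in each of them, uniformly,
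\begin{equation}\label{eq:uniform}
 \E\|1_{F(A)}-(1_{F(A)})_V\|_U^4=O(N^{-1}),\qquad \E\max_{\xi\notin V}|\hat\nu_A(\xi)|=O(N^{-1/8}).
\end{equation}
\end{lemma}

We first show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\lambda=p/(1-p)$, give each progression-free set $A$ the weight $\lambda^{|A|}$, and let $\mathcal Z$ be the total weight. Then $\Pr[X=0]=(1-p)^N\mathcal Z$, and the conditioned set is distributed proportionally to the weights. By~\eqref{eq:Zstar},
\[
 \lambda^{|m|}Z^*(m)=N^{O(1)}e^{\sqrt N\Phi_c(f_m)}.
\]
So Lemma~\ref{lem:path} gives $\log\mathcal Z\ge(\psi(c)-o(1))\sqrt N$.

By Harris's inequality, $|A|\le2c\sqrt N$ with probability $1-o(1)$. Let $\kappa$ be small and $\ell=\lceil\kappa\sqrt N\rceil$. Consider the sets $A$ with $|A|\le2c\sqrt N$ and $|F(A)|<2\kappa N$. Each has at least $\sqrt N/2$ points, and deleting any $\ell$ of them leaves a set with $O(\kappa N)$ free points. Double counting ordered deletions bounds the total weight of these sets by
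\[
 \mathcal Z\cdot\frac{\big(O(\lambda\kappa N)\big)^\ell}{(\sqrt N/4)^\ell}\le\mathcal Ze^{-2\kappa\sqrt N}.
\]
By Markov's inequality, the ensemble $(0,|A|)$ is $(0,2c,\kappa)$-roomy with probability $1-o(1)$. Lemma~\ref{lem:regular} now shows that, with probability $1-o(1)$, the set $A$ is $(W,\eps)$-regular for some $W$ of dimension at most $R$.

There are $N^{O(1)}$ choices for $W$ and the cell counts. Fix $\delta>0$ and take $\eps$ small. Lemma~\ref{lem:count} gives $\log\mathcal Z\le(\psi(c)+2\delta)\sqrt N$, which proves~\eqref{eq:rate}. It also shows that regular sets with $\Phi_c((\nu_A)_W)\le\psi(c)-2\delta$ have total weight $o(\mathcal Z)$. Since $R$ does not depend on $\delta$, compactness shows that the remaining profiles are as close to maximisers as we wish when $\delta$ is small. Together with (R1), this proves the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:regular}}

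Fix an $(r,C,\kappa)$-roomy ensemble. Implicit constants may depend on $q,r,C,\kappa$. For any progression-free $A$ with $|A|\le C\sqrt N$, let $\gamma_A$ equal $f_m(y)/\max\{\varphi_y(A),\kappa\}$ on each cell $y$, and put
\[
 f_A=\gamma_A1_{F(A)},\qquad h_A=B(f_A).
\]
These functions are bounded. Adding a free point $x$ to $A$ changes $1_{F(A)}$ and $Y(A)$ only on
\[
 L_A(x)=\{x\}\cup\{x+\tau(a-x):a\in A,\ \tau\in T\}.
\]
It therefore changes $f_A$ by $O(N^{-1/2})$ in $\|\cdot\|_1$, and $h_A$ by $O(N^{-1/2})$ in $\|\cdot\|_\infty$.

List the points of a uniformly random $A\in\cA(m)$ as $x_1,\dots,x_{|m|}$, with the cell of each $x_i$ fixed in advance and the order within cells uniformly random. We use the following \emph{resampling property}. Condition on all but $k=O(\log N)$ of the points, and call the resulting set $A'$. Outside an exponentially unlikely event, $\min_y\varphi_y(A')\ge2\kappa$. In that case, the $k$ hidden points are distributed as independent uniform points of $F(A')$ in their cells, conditioned on an event of probability $1-O(k^2N^{-1/2})$. The exponentially unlikely event is absorbed by every error term below, and we do not mention it again.

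\begin{lemma}\label{lem:conc}
With probability $1-O(1/N)$, we have $|\hat\nu_A(\xi)-\hat f_A(\xi)|\le N^{-1/8}$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $\chi$ be the real or imaginary part of a character, and put $D(A)=\sqrt N\av{(\nu_A-f_A)\chi}$. Write $A_i=A\setminus\{x_i\}$ and $\zeta_i=\chi(x_i)-\E[\chi(x_i)\mid A_i]$. Then $D(A)-D(A_i)=O(1)$. Given $A_i$, the point $x_i$ is uniform among the points of $F(A_i)$ in its cell, so $D(A)=\sum_i\zeta_i+O(1)$. Hence
\begin{align*}
 \E D^{16}&=\sum_i\E\big[\zeta_i\big(D(A)^{15}-D(A_i)^{15}\big)\big]+O(\E|D|^{15}+1)\\
 &=O\big(\sqrt N\E D^{14}+\E|D|^{15}+\sqrt N\big).
\end{align*}
By H\"older's inequality, $\E D^{16}=O(N^4)$. Thus $\Pr[|D|>N^{3/8}/2]=O(N^{-2})$, and a union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:poisson}
For $s\in[0,1]$, let $e_{A,s}(z)=s^{Y_z(A)}-e^{-(1-s)h_A(z)}$. Then $\E\|e_{A,s}\|_U^4=O(1/N)$.
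\end{lemma}

\begin{proof}
Write $e_A=e_{A,s}$ and $u=\|e_A\|_U$. Let $D_A(z)$ be the mean of $e_A(z+a)e_A(z+b)e_A(z+a+b)$ over $a,b\in G$. Then
\[
 u^4=\av{e_AD_A},\qquad \|D_A\|_\infty\le\sum_\xi|\hat e_A(\xi)|^3\le u^2 .
\]
Differentiating $t^Ye^{-(t-s)h}$ with respect to $t$ gives
\[
 s^Y-e^{-(1-s)h}=\int_s^1\big(ht^Y-Yt^{Y-1}\big)e^{-(t-s)h}\,dt .
\]
Fix $t\in(s,1]$ and put $w_A=D_Ae^{-(t-s)h_A}$. Call a quantity \emph{small} if it is $O(N^{-1/2}u^2+N^{-1})$. We shall prove that, uniformly in $t$,
\begin{equation}\label{eq:stein}
 \E\av{Yt^{Y-1}w_A}=\E\av{h_At^Yw_A}+O(N^{-1/2}\E u^2+N^{-1}).
\end{equation}
Integrating~\eqref{eq:stein} and using $\E u^2\le(\E u^4)^{1/2}$ then gives the lemma.

Put $z_\tau(x,x')=(x'-\tau x)/(1-\tau)$. By the definition of $Y$,
\begin{equation}\label{eq:pairs}
 \av{Yt^{Y-1}w_A}=\frac1{2N}\sum_{\tau\in T}\sum_{i\ne j}t^{Y_z(A)-1}w_A(z),\qquad\text{where }z=z_\tau(x_i,x_j).
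\end{equation}
Fix $\tau,i,j$, and condition on $A'=A\setminus\{x_i,x_j\}$. By~\eqref{eq:norms}, $\|e_A-e_{A'}\|_U=O(N^{-3/8})$. So the meaning of `small' is the same for $A'$ as for $A$.

We first claim that $|w_{A'\cup\{x,x'\}}(z)-w_{A'}(z)|$, with $z=z_\tau(x,x')$, is small on average over the possible values $(x,x')$ of the hidden pair. The change in $h$ has a small effect, so it suffices to consider $D$. The change $\Delta$ in $e$ satisfies
\[
 |\Delta|\le1_{L_{A'}(x)}+1_{L_{A'}(x')}+O(N^{-1/2}),
\]
except at $O(1)$ points. Expand the trilinear expression defining $D$. Terms with at least two factors $\Delta$ are $O(\|\Delta\|_1^2)=O(1/N)$. A term with one factor $\Delta$ is the mean over $v$ of $\Delta(v)k(v\pm z)$. Here $k$ is the convolution or correlation of $e_{A'}$ with itself, so $\|k\|_\infty\le1$ and $\|k\|_1\le\|e_{A'}\|_U^2$.

The hidden pair has bounded density with respect to the uniform measure on $G^2$. Under the uniform measure, each of $x,x'$ is uniform given $z$. So, given $z$, any fixed $v$ belongs to $L_{A'}(x)\cup L_{A'}(x')$ with probability $O(N^{-1/2})$. This proves the claim. The same expansion, averaged over $z$, shows that $\|w_A-w_{A'}\|_1$ is small.

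Next, $Y_z(A'\cup\{x,x'\})=Y_z(A')+1$ unless a point of $A'$ forms a progression with $z$ and one of $x,x'$. This happens for a proportion $O(N^{-1/2})$ of the pairs. By the claim and the resampling property, the conditional expectation of our term in~\eqref{eq:pairs} is, up to a small error, the mean of
\[
 t^{Y_z(A')}w_{A'}(z),\qquad z=z_\tau(x,x'),
\]
over independent uniform $x,x'\in F(A')$ in the cells of $x_i,x_j$. Replacing $A'$ by $A$ throughout this mean introduces another small error.

Finally, sum over $\tau,i,j$ and divide by $2N$. We may include the terms with $i=j$, whose total is small. By the definition of $f_A$, the result is $\av{h_At^Yw_A}$. This proves~\eqref{eq:stein}.
\end{proof}

Observe that $1_{F(A)}=e^{-h_A}+e_{A,0}-1_A$ and $\|1_A\|_U=O(N^{-3/8})$. Hence
\begin{equation}\label{eq:eta}
 \|f_A-\gamma_Ae^{-B(f_A)}\|_U=O\big(\|e_{A,0}\|_U+N^{-3/8}\big).
\end{equation}

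\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Fix a small $\eta>0$ and a fine finite grid in $[0,1]$ containing both endpoints. With probability $1-O(1/N)$, the conclusion of Lemma~\ref{lem:conc} holds and $\|e_{A,s}\|_U\le\eta$ for all $s$ in the grid. By~\eqref{eq:eta} and Lemma~\ref{lem:rigid}, there is $W\supseteq V$ with $\|f_A-(f_A)_W\|_U=O(\eta)$. Its dimension is bounded independently of $\eta$. This gives (R1).

For $g=(\nu_A)_W$, Lemma~\ref{lem:conc} gives $\|g-(f_A)_W\|_\infty=o(1)$. So $\|h_A-B(g)\|_2=O(\eta)$ by~\eqref{eq:B}. This gives (R2) on the grid with error $O(\eta)$, and monotonicity in $s$ extends it to $[0,1]$.

For (R3), use the resampling property. There are $O(N^3)$ pairs of index triples sharing at most one index, and for each pair both triples are collinear with probability $O(N^{-2})$. For each of the other $O(N^2)$ pairs, this probability is $O(N^{-1})$. So the number of collinear triples has second moment $O(N)$, and Markov's inequality applies.
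\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

Put $g=f_m$ and fix a large integer $L$. Given a regular set $A\in\cA(m)$, colour its points independently and uniformly with colours $0,\dots,L-1$. Let $A_j$ consist of the points of colour less than $j$, and put $t_j=j/L$.

By (R3), the pairs counted by $Y_z(A)$ are disjoint for all but $q\eps N$ points $z$. When they are disjoint, $Y_z(A_j)=0$ with probability $(1-t_j^2)^{Y_z(A)}$. Recolouring one point affects only $O(\sqrt N)$ values of $z$. So (R2) and the bounded differences inequality show that at least half of the colourings satisfy
\begin{equation}\label{eq:room}
 |\{z\in y:Y_z(A_j)=0\}|\le N_0\big(e^{-t_j^2B(g)(y)}+O(\eps)\big)
\end{equation}
for all $j$ and $y$, and have $m_y/L+O(N^{1/3})$ points of each colour in each cell $y$.

Count the coloured sets with these properties by choosing the colour classes in order. The points of colour $j$ in $y$ must lie in the set in~\eqref{eq:room}. Using $\binom ab\le(ea/b)^b$ and dividing by $L^{|m|}/2$, we find that the number of regular sets is at most
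\[
 e^{O(\eps\sqrt N)}\prod_y\Big(\frac{eN_0}{m_y}\Big)^{m_y}\exp\Big(-m_yB(g)(y)\cdot\frac1L\sum_{j=0}^{L-1}t_j^2\Big).
\]
We have $\sum_ym_yB(g)(y)=3\sqrt N\Lambda(g)$ and $L^{-1}\sum_jt_j^2=1/3+O(1/L)$. The lemma follows on taking $L$ large and $\eps$ small.\qed

\subsection{Proof of Lemma~\ref{lem:path}}

We first show that no refinement of a profile on the segment from $0$ to a maximiser can increase $S$.

\begin{lemma}\label{lem:ray}
Let $f$ be a maximiser that is constant on the cells of $V$, and let $t\in(0,1]$. If $g\ge0$ satisfies $g_V=f$ and $S(tg)\ge S(tf)$, then $g=f$.
\end{lemma}

\begin{proof}
Let $E=\av{g\log g}-\av{f\log f}$. By Jensen's inequality, $E\ge0$, with equality only if $g=f$. Since $f$ is a maximiser, $\Lambda(f)-\Lambda(g)\le E$. Therefore
\[
 0\le S(tg)-S(tf)=t^3\big(\Lambda(f)-\Lambda(g)\big)-tE\le(t^3-t)E,
\]
which settles the case $t<1$. If $t=1$, then $g$ is also a maximiser. By~\eqref{eq:EL} and~\eqref{eq:B},
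\[
 (\log g)_V=\log c-B(f)=\log(g_V).
\]
Strict concavity of the logarithm gives $g=g_V=f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For a small constant $\delta_0$, chosen below, we maintain the induction hypothesis
\begin{equation}\label{eq:ind}
 |\log Z(m^j)-\log Z^*(m^j)|\le\delta_0\sqrt N\qquad\text{for all }j\le i.
\end{equation}
It holds for $i=0$. Suppose that it holds for $i$, and let $A$ be uniform in $\cA(m^i)$.

\emph{The ensemble is roomy.} Let $\kappa$ be small. If $4i^2\le N_0$, then every $\varphi_y(A)$ is at least $1/2$. Otherwise, put $\ell=\lceil\kappa\sqrt N\rceil$ and $\ell_y=m^i_y-m^{i-\ell}_y$. Since $f>0$, we have $\ell_y=\Theta(\ell)$.

If $\varphi_y(A)<2\kappa$, then each subset $A'\in\cA(m^{i-\ell})$ of $A$ has $\varphi_y(A')=O(\kappa)$. By double counting, the number of such $A$ is at most
\[
 \big(O(\kappa)\big)^{\ell_y}Z(m^{i-\ell})\prod_u\frac{N_0^{\ell_u}\,m_u^{i-\ell}!}{m_u^i!}\le\big(O(\kappa)\big)^{\ell_y}e^{O(\ell)}Z(m^i).
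\]
The inequality follows from~\eqref{eq:ind}, provided that $\delta_0\le\kappa$. The implicit constants do not depend on $\kappa$, so a sufficiently small $\kappa$ makes the ensemble roomy.

\emph{The ensemble satisfies~\eqref{eq:uniform}.} Let $C_0\ge1$ be a constant bounding all the $\gamma_A$, and put $\eps_0=1/(18C_0^3)$. We claim that, with probability $1-O(1/N)$,
\begin{equation}\label{eq:coarse}
 |\hat\nu_A(\xi)|\le\eps_0\qquad\text{for all }\xi\notin V.
\end{equation}
This is trivial if $i\le\eps_0\sqrt N$, so we may assume that $i/M$ is bounded away from zero. Let $R$ be given by Lemma~\ref{lem:regular}. By Lemma~\ref{lem:ray} and compactness, there is $\delta>0$, independent of $i$, with the following property for large $n$. If $g\ge0$ is constant on the cells of some $W\supseteq V$ with $\dim W\le R$, and satisfies $g_V=f_{m^i}$ and $\|g-g_V\|_\infty\ge\eps_0$, then
\[
 S(g)\le S(f_{m^i})-3\delta .
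\]
Take $\delta_0=\min\{\delta,\kappa\}$ and a sufficiently small $\eps\le\eps_0$. By Lemma~\ref{lem:count}, \eqref{eq:Zstar}, and~\eqref{eq:ind}, the $(W,\eps)$-regular sets with such profiles form an exponentially small part of $\cA(m^i)$. All other regular sets satisfy~\eqref{eq:coarse}. The claim now follows from Lemma~\ref{lem:regular}.

When~\eqref{eq:coarse} and the conclusion of Lemma~\ref{lem:conc} hold, Lemma~\ref{lem:rigid} applies to $f_A$ with $W=V$. Thus~\eqref{eq:eta} and Lemma~\ref{lem:poisson} give
\[
 \E\|f_A-(f_A)_V\|_U^4=O(1/N).
\]
With Lemma~\ref{lem:conc}, this proves the second estimate in~\eqref{eq:uniform}. By~\eqref{eq:B}, it also gives $\E\|h_A-B(f_{m^i})\|_2^2=O(1/N)$. Using Lemma~\ref{lem:poisson} once more, we obtain
\begin{equation}\label{eq:free}
 \E\big\|1_{F(A)}-e^{-B(f_{m^i})}\big\|_U^4=O(1/N),
\end{equation}
which implies the first estimate.

\emph{The induction continues.} By~\eqref{eq:free}, $\E\varphi_y(A)=e^{-B(f_{m^i})(y)}+O(N^{-1/4})$. Adding $1$ to $m^i_y$ increases $\sqrt N\Lambda(f_{m^i})$ by $B(f_{m^i})(y)+O(N^{-1/2})$. By~\eqref{eq:ratio}, each step up to $i+1$ therefore changes $\log(Z/Z^*)$ by $O(N^{-1/4})$. The total change is $O(N^{1/4})$. This verifies~\eqref{eq:ind} for $i+1$ and proves the lemma.
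\end{proof}

\section{Computations}\label{sec:comp}

From now on $q=3$, so a progression is a triple of distinct points with sum zero.

\subsection{Cap sets with a given profile}

\begin{lemma}\label{lem:local}
In the setting of Lemma~\ref{lem:path},
\[
 Z(m)=\big(1+o(1)\big)Z^*(m)\exp\big(-\av{f^2B(f)}/2\big).
\]
\end{lemma}

\begin{proof}
Define two polynomials in the cell counts:
\[
 H(m)=\frac1{6N_0}\sum_{u+v+w=0}m_um_vm_w,\qquad Q(m)=\frac1{4N_0^2}\sum_{u+v+w=0}m_u^2m_vm_w .
\]
Then $H(m)=\sqrt N\Lambda(f_m)$ and $Q(m)=\av{f_m^2B(f_m)}/2$. We show that every roomy ensemble satisfying~\eqref{eq:uniform} has
\begin{equation}\label{eq:step}
 \log\E\varphi_y(A)=(H+Q)(m)-(H+Q)(m+1_y)+O(N^{-5/8}).
\end{equation}
Summing this over the $O(\sqrt N)$ steps in Lemma~\ref{lem:path}, and using~\eqref{eq:ratio}, then proves the lemma.

Write $\partial_u$ for differentiation with respect to $m_u$. Put $h=\partial_yH$ and $\beta_w=m_w/N_0$. For $1\le j\le\lceil\log N\rceil$, let $\sigma_j$ be the $j$th factorial moment of $Y_z(A)$, where $z$ is uniform in the cell $y$. Distinct pairs with the same sum are disjoint, so
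\begin{equation}\label{eq:sigma}
 \sigma_j=\frac1{2^jN_0}\sum\Pr[x_{i_1}+x_{i_2}=\dots=x_{i_{2j-1}}+x_{i_{2j}}].
\end{equation}
The sum is over sequences of distinct indices for which the two cells in each of the $j$ pairs add up to $-y$.

Fix such a sequence, rename its points $x_1,\dots,x_{2j}$, and condition on the set $A'$ of the remaining points. Let $F'=F(A')$, and let $\Pi$ be the product of the densities of $F'$ in the $2j$ cells. Put
\[
 u=\|1_{F'}-(1_{F'})_V\|_U,\qquad \Delta=u^4+N^{-1/4}u^2+N^{-1/2}\max_{\xi\notin V}|\hat\nu_{A'}(\xi)|+N^{-1}.
\]
Below, $C$ denotes a constant that may change from line to line. We have $\Pi\ge C^{-j}$. Deleting one point changes $u$ by $O(N^{-3/8})$, so~\eqref{eq:uniform} gives $\E\Delta\le C^jN^{-5/8}$.

Let $\mu_0$ be the law of independent uniform points $x_1,\dots,x_{2j}$ in their cells. Let $\mu_1$ be $\mu_0$ conditioned on the $j$ sums being equal, and call their common value $-z$. Let $\mathcal G$ be the event that adding these points to $A'$ gives a cap set of size $|m|$. Given $A'$, the probability in~\eqref{eq:sigma} is
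\begin{equation}\label{eq:cond}
 N_0^{1-j}\mu_1(\mathcal G)/\mu_0(\mathcal G).
\end{equation}

The event $\mathcal G$ imposes three conditions:
\begin{itemize}
\item the event $\mathcal F$ that all the $x_k$ lie in $F'$ occurs;
\item no \emph{conflict} $\{-x_k-x_l\in A'\}$, with $k<l$, occurs;
\item the $x_k$ are distinct and contain no progression.
\end{itemize}
The third condition fails with probability $O(j^3/N)$ under either measure. Under $\mu_1$, the conflicts of the $j$ matched pairs all equal $\{z\in A'\}$. Apart from this, the linear forms defining any two conflicts are independent. Under $\mu_1$, for example, the four unmatched sums involving the first two pairs are
\[
 x_1+x_3,\qquad x_1-x_3-z,\qquad -x_1+x_3-z,\qquad -x_1-x_3+z .
\]
So any two distinct conflicts have joint probability $O(1/N)$. By the Bonferroni inequalities, for $\mu\in\{\mu_0,\mu_1\}$,
\begin{equation}\label{eq:bonf}
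 \mu(\mathcal G)=\mu(\mathcal F)-\sum_{\mathcal C}\mu(\mathcal F\cap\mathcal C)+O(j^4/N),
\end{equation}
where the sum is over distinct conflicts.

Clearly $\mu_0(\mathcal F)=\Pi$. Under $\mu_1$, the matched pairs are independent given $z$. Let $\rho_l(z)$ be the conditional probability that the $l$th pair lies in $F'$. This is a convolution, whose mean is the product of the two corresponding densities and whose variance is $O(u^4)$. Expanding $\prod_l\rho_l$ about the means, the linear terms average to zero, so
\[
 \mu_1(\mathcal F)=\Pi+O(j^2u^4).
\]
The Cauchy--Schwarz inequality similarly gives
\[
 \mu_1(\mathcal F\cap\{z\in A'\})=\Pi\beta_y+O(jN^{-1/4}u^2+j/N).
\]

For the other conflicts, take $[0,1]$-valued functions $g,g'$ on two cells with sum $-w$, and let $x,x'$ be independent and uniform in these cells. By Parseval's identity,
\[
 \E\big[g(x)g'(x')1_{A'}(-x-x')\big]=\E[g(x)]\E[g'(x')]\,\beta_w+O(j\Delta).
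\]
We apply this directly under $\mu_0$, and conditionally on $z$ under $\mu_1$. Each conflict in~\eqref{eq:bonf} thus contributes $\Pi\beta_w+O(j^2\Delta)$, where $w$ is the cell of its third point. The two sums differ only in that $j$ conflicts under $\mu_0$ become one under $\mu_1$. Therefore
\[
 \mu_1(\mathcal G)-\mu_0(\mathcal G)=(j-1)\Pi\beta_y+O(j^4\Delta).
\]
By the resampling property, $\mu_0(\mathcal G)=\Pi(1+O(j^2N^{-1/2}))$. So~\eqref{eq:cond} equals $N_0^{1-j}\big(1+(j-1)\beta_y+O(C^j\Delta)\big)$.

The number of terms in~\eqref{eq:sigma} is obtained from the polynomial $(2N_0h)^j$ by replacing each power $m_u^k$ with the falling factorial $m_u^k-\binom k2m_u^{k-1}+\dotsb$. Hence
\[
 \sigma_j=\big(1+(j-1)\beta_y\big)h^j-\frac12\sum_um_u\partial_u^2(h^j)+O(C^jN^{-5/8}).
\]
Now $\E\varphi_y(A)=\Pr[Y_z(A)=0]-\beta_y$. Apply the Bonferroni inequalities up to order $\lceil\log N\rceil$, where $\sigma_j/j!$ is already $o(1/N)$. This gives
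\[
 \E\varphi_y(A)=e^{-h}\Big(1-\beta_y-\beta_yh-\frac12\sum_um_u\big((\partial_uh)^2-\partial_u^2h\big)\Big)+O(N^{-5/8}).
\]
We have $\partial_uh=\beta_{-u-y}$, while $\partial_u^2h$ equals $1/N_0$ if $u=y$ and is zero otherwise. Also,
\[
 \partial_yQ=\beta_yh+\frac12\sum_um_u\beta_{-u-y}^2 .
\]
Consequently, $\log\E\varphi_y(A)=-h-\beta_y/2-\partial_yQ+O(N^{-5/8})$. Up to $O(1/N)$, adding $1$ to $m_y$ increases $H$ by $h+\beta_y/2$ and $Q$ by $\partial_yQ$. This proves~\eqref{eq:step}.
\end{proof}

\subsection{Theorem~\ref{thm:exact} and Corollary~\ref{cor:small}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\eps_n\ge N^{-1/9}$ tend to zero sufficiently slowly. For a maximiser $f$ on $G$, let $\mathcal Z_f$ be the total weight of the cap sets $A$ with $\max_\xi|\hat\nu_A(\xi)-\hat f(\xi)|\le\eps_n$. Since $c$ is generic, the Fourier coefficients of all maximisers belong to a finite set that does not depend on $n$. So, for large $n$, no set is counted for two different maximisers. By Theorem~\ref{thm:structure},
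\[
 \mathcal Z\sim\sum_f\mathcal Z_f .
\]

Fix $f$, let $V$ be the span of the support of $\hat f$, and regard $f$ as a function on $G/V^\perp$. By~\eqref{eq:uniform}, $\mathcal Z_f\sim\sum_m\lambda^{|m|}Z(m)$. Here $m$ ranges over the cell counts for which $\max_\xi|\hat f_m(\xi)-\hat f(\xi)|\le\eps_n$. Lemmas~\ref{lem:path} and~\ref{lem:local} hold along every sequence of such $m$, and so hold uniformly. Since $\lambda^{|m|}\sim p^{|m|}e^{c\av f}$, Stirling's formula gives
\[
 \mathcal Z_f\sim e^{c\av f-\av{f^2B(f)}/2}\sum_me^{\sqrt N\Phi_c(f_m)}\prod_y(2\pi m_y)^{-1/2}.
\]
As a function of $m$, the exponent $\sqrt N\Phi_c(f_m)$ has Hessian entries $-1_{u=v}/m_u-m_{-u-v}/N_0$. Its maximum is nondegenerate, and $\eps_n\gg N^{-1/4}$. By Laplace's method, the last sum is asymptotic to
\[
 e^{\psi(c)\sqrt N}\det(I+M_f)^{-1/2}.
\]

There are $(1+o(1))N^s$ linear surjections $\pi\colon G\to\FF_3^s$. Each maximiser of rank $s$ on $G$ can be written as $g\circ\pi$, with $g$ of rank $s$ on $\FF_3^s$, in exactly $|\mathrm{GL}_s(\FF_3)|$ ways. Hence only $s=r(c)$ contributes to leading order. Multiplying by $(1-p)^N\sim e^{-c\sqrt N-c^2/2}$ completes the proof.
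\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Let $f$ be a maximiser and put $\rho=\av f$. By~\eqref{eq:EL}, \eqref{eq:B}, and the bound $|\hat f|\le c$,
\[
 \|f-\rho\|_2\le\|f-ce^{-B(\rho)}\|_2\le\frac c2\|f-\rho\|_U^2\le\frac{c^2}2\|f-\rho\|_2 .
\]
As $c<\sqrt2$, the function $f$ is constant, and~\eqref{eq:EL} gives $f=x$. Thus $c$ is generic, $r(c)=0$, $\psi(c)=x+x^3/3$, and $\det(I+M_f)=1+x^2$. The two formulas now follow from Theorem~\ref{thm:exact} and Lemma~\ref{lem:local}.
\end{proof}

\end{document}
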